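\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\eps}{\varepsilon}

\title{Bridging exponent and connectivity of the bubble graph for non-simple SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\kappa\in(4,8)$, an $\SLE_\kappa$ curve cuts the half-plane into countably many bubbles. Duplantier, Miller and Sheffield asked whether any two of them are joined by a finite chain of touching bubbles. Gwynne and Pfeffer (2020) proved this for $\kappa\le\kappa_0\approx5.6158$. We show that $\kappa_0$ is not the threshold. We obtain a new explicit criterion for connectivity, which holds for all $\kappa\le 5.618$, and deduce that $\SLE_\kappa$ is conformally removable in this range. The criterion comes from an exactly computed exponent, which governs the bubbles on one side of the curve that bridge over a point of a bubble on the other side. We do not settle the case $\kappa=6$. There we prove that every pinch point in a chain of bubbles is bridged along one of its two strands. The exponent is derived by describing the bridges through boundary lengths in Liouville quantum gravity and solving a renewal equation.
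\end{abstract}

\section{Introduction}

Let $\eta$ be a chordal Schramm--Loewner evolution ($\SLE_\kappa$) from $0$ to $\infty$ in the upper half-plane $\mathbb H$, with $\kappa\in(4,8)$. The components of $\mathbb H\setminus\eta$ are called \emph{bubbles}. Each lies to the left or to the right of $\eta$. In the \emph{bubble graph}, two bubbles are adjacent if their boundaries meet. Duplantier, Miller and Sheffield~\cite{DMS21} asked whether this graph is connected. Gwynne and Pfeffer~\cite{GP20} proved that it is for $\kappa\le\kappa_0\approx5.6158$. Liu and Zhuang~\cite{LZ25} proved that it is not when $\kappa$ is close to $8$. The question has analytic consequences: Kavvadias, Miller and Schoug~\cite{KMS23} showed that the range of $\eta$ is a.s.\ conformally removable for every $\kappa$ at which the bubble graph is a.s.\ connected. To our knowledge, neither property was known for any $\kappa>\kappa_0$.

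Our use of renewal to obtain an exponent follows Ang, Sun, Yu and Zhuang~\cite{ASYZ24}. They read a touching event for the conformal loop ensemble from the boundary lengths of welded forested surfaces in Liouville quantum gravity (LQG), and compute the associated moments. An exponent then follows from the renewal structure of nested circuits. Here the nested objects are bubbles that bridge over a point.

Our results fall short of a full answer. They extend the connected phase past $\kappa_0$ by a different mechanism, but the numerical gain is small, and $\kappa=6$ remains open.

We state the results in Sections~\ref{sec:conn} and~\ref{sec:exp}, and discuss the method and its limits in Sections~\ref{sec:overview} and~\ref{sec:outlook}. Section~\ref{sec:pre} contains preliminaries. We compute the exponent in Section~\ref{sec:renewal}, turn it into a probability estimate in Section~\ref{sec:estimate}, and prove connectivity in Section~\ref{sec:proof}.

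\subsection{Connectivity of the bubble graph}\label{sec:conn}

\begin{theorem}\label{thm:main}
Suppose that $\kappa\in(4,6)$ satisfies
\begin{equation}\label{eq:criterion}
\int_0^\infty t\coth\Big(\frac{\kappa t}4\Big)\frac{\sinh(\frac{6-\kappa}2t)}{\sinh t}\,dt<\pi^2\cot^2\Big(\frac{\pi\kappa}4\Big).
\end{equation}
Then the bubble graph of $\SLE_\kappa$ is a.s.\ connected. Inequality~\eqref{eq:criterion} holds for every $\kappa\in(4,5.618]$.
\end{theorem}

Numerically, the two sides of~\eqref{eq:criterion} become equal at $\kappa\approx5.620$. Theorem~\ref{thm:main} and the result of~\cite{KMS23} recalled above give the following.

\begin{corollary}
If $\kappa\in(4,6)$ satisfies~\eqref{eq:criterion}, then the range of $\SLE_\kappa$ is a.s.\ conformally removable.
\end{corollary}

The proof in~\cite{GP20} builds a path of bubbles greedily at stopping times of $\eta$, and $\kappa_0$ is the point where the drift of its logarithmic size changes sign. Our paths come from a covering argument, and we do not use the connectivity theorem of~\cite{GP20}.

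\subsection{The bridging exponent}\label{sec:exp}

Throughout the paper we set
\[
\alpha=\frac\kappa4\in(1,2),\qquad a=\alpha-1\in(0,1),\qquad\gamma=\frac4{\sqrt\kappa}.
\]
For $s\in(-a,1)\setminus\{0\}$, let
\begin{equation}\label{eq:H}
H(s)=\frac{4\sin^3(\pi a)}{\pi\sin(\pi s)\sin(\pi(a+s))}\int_0^\infty\frac{\sinh((1+s)t)\sinh((1-a-s)t)}{\sinh(t)\sinh(\alpha t)}\,dt,
\end{equation}
where the value at $s=1-a$ is defined by continuity. By Lemma~\ref{lem:H} below, the equation $H(s)=1$ has exactly two roots in $(0,1)$, counted with multiplicity, and one of them is $a$. We call the other root $\beta=\beta(\kappa)$ the \emph{bridging exponent}. For $\kappa<6$, condition~\eqref{eq:criterion} says that $\beta>a$.

To describe $\beta$, draw $\eta$ on an independent $\gamma$-LQG surface and zoom in at a quantum typical boundary point of a left bubble. Call a right bubble a \emph{bridge} if it touches this boundary on both sides of the point. The bridges are nested, and we list them outwards. The two innermost contacts of the $n$-th bridge divide its boundary into an arc facing the point, of quantum length $z_n$, and an outer arc, of quantum length $\ell_n$. The precise setting is given in Section~\ref{sec:setting}.

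\begin{theorem}\label{thm:exact}
Let $\kappa\in(4,8)$. The pairs $(z_{n+1}/\ell_n,\ell_{n+1}/\ell_n)$ are i.i.d., and
\begin{align}
\E\big[(\ell_{n+1}/\ell_n)^s\big]&=\frac{H(s)}{H(s)-1}&&\text{for }-a<s<a\wedge\beta,\label{eq:M}\\
\E\big[(z_{n+1}/\ell_n)^s\big]&=\frac{\Gamma(a)}{\Gamma(2+s)\Gamma(a-s)}\cdot\frac{H(s)}{H(s)-1}&&\text{for }-a<s<\beta.\label{eq:K}
\end{align}
Removable singularities are filled in by continuity. The expectation in~\eqref{eq:K} is infinite for $s\ge\beta$.
\end{theorem}

Fix a quantum natural time $q$. The left bubbles that later swallow part of the left boundary of $\mathbb H\setminus\eta([0,q])$ form a chain, which we call the left \emph{spine} of $q$. Its bubbles are separated by a Cantor set of \emph{pinch points}. A pinch point off the real line is visited once before and once after time $q$.

\begin{theorem}\label{thm:six}
Let $\kappa=6$ and $q>0$. Almost surely, the following holds for every pinch point $z\notin\mathbb R$ of the left spine of $q$ and every $\delta>0$. Some right bubble touches the spine on both sides of $z$, at two times which are within $\delta$ of the same visit of $\eta$ to $z$.
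\end{theorem}

\subsection{Overview of the proof}\label{sec:overview}

A spine is a thin quantum wedge of weight $\gamma^2-2$ with a forested line on each side. Welding two forested lines gives a thin wedge of weight $2-\frac{\gamma^2}2$, whose pinch points are the contacts between the two lines~\cite{DMS21,AHSY23}. As in~\cite{ASYZ24}, touching is therefore decided by comparing boundary lengths. A bubble of a right spine is a bridge exactly when each of its two sides is longer than the distance to the next contact. We only need the length processes of these surfaces, which we derive from the stable process encoding of $\eta$.

The intensity of the two side lengths of a bubble depends only on their sum. As a result, the state after a bridge is a single number, and the bridges form a multiplicative renewal process. Its renewal measure is a first moment, which we compute. Inverting the renewal equation gives Theorem~\ref{thm:exact}. Related inversions give the backbone exponent in~\cite{NQSZ23}, and a renewal equation in quantum boundary lengths is used for the monochromatic three-arm exponent in~\cite{Cai26}.

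The pinch points in a bounded part of a spine can be covered by about $\eps^{-a}$ intervals of quantum length $\eps$. When $\beta>a$, each interval fails to be bridged with probability $o(\eps^a)$, so all pinch points are bridged. Compactness and planarity then produce a finite path of bubbles.

\subsection{Outlook and perspectives}\label{sec:outlook}

\begin{itemize}
\item At $\kappa=6$ we have $a=\frac12$ and, numerically, $\beta\approx0.276$. Theorem~\ref{thm:six} holds because the two strands through a pinch point give independent chances and $2\beta>a$. It does not imply connectivity, since bridges on opposite strands may interlace without touching a common bubble. Controlling this interlacing is one possible route to $\kappa=6$.
\item We only use bridges made of one bubble. Allowing chains of bubbles should enlarge the range in Theorem~\ref{thm:main}, but the renewal state is then no longer one-dimensional.
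\end{itemize}

\section{Preliminaries}\label{sec:pre}

For a strictly increasing subordinator $\tau$, let $\cR(\tau)$ be its closed range. The function $\tau^{-1}(s)=\inf\{x:\tau(x)>s\}$ is continuous, and we call it the \emph{$\tau$-coordinate} of $s$. We write $|\cdot|$ for the $\ell^1$ norm on $\mathbb R^2$, and $A\lesssim B$ if $A$ is at most a constant times $B$.

We use two facts about a $\theta$-stable subordinator $S$; see~\cite[Chapter III]{Ber96} for background. First, the distance from $x>0$ to the next point of $\cR(S)$ has the law of $xO$, where
\begin{equation}\label{eq:overshoot}
\PP[O\in dy]=\frac{\sin(\pi\theta)}\pi\frac{y^{-\theta}}{1+y}\,dy,\qquad y>0.
\end{equation}
Second, let $\zeta$ be a stopping time of a filtration in which $S$ is a L\'evy process. By the compensation formula,
\begin{equation}\label{eq:stop}
\PP[S_\zeta\ge x]\le x^{-1}\E\sum_{u\le\zeta}(\Delta S_u\wedge x)\lesssim x^{-\theta}\,\E[\zeta].
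\end{equation}

\subsection{Bubbles and stable processes}

Let $X=(X_t)_{t\in\mathbb R}$ be an $\alpha$-stable L\'evy process with no positive jumps and $X_0=0$. For a jump time $t$ and $y\in(X_t,X_{t-})$, set $g_t(y)=\sup\{s<t:X_s\le y\}$. Let $B_t^X$ be the closure of the set of these times. If $s=g_t(y)$, then
\begin{equation}\label{eq:g}
X_s=y,\qquad X>y\text{ on }(s,t),\qquad t=\inf\{u>s:X_u<X_s\}.
\end{equation}

\begin{lemma}\label{lem:noncross}
If $s_1<s_1'<s_2<s_2'$ with $s_1,s_2\in B_t^X$ and $s_1',s_2'\in B_{t'}^X$, then $t=t'$.
\end{lemma}
\begin{proof}
After a small perturbation, all four times satisfy~\eqref{eq:g}. Then $X_t<X_{s_1}<X_{s_1'}<X_{s_2}$. The process stays above $X_{s_1'}$ on $(s_1',s_2]$ and above $X_{s_2}$ on $(s_2,t)$. Hence $t$ is the first time after $s_1'$ at which $X<X_{s_1'}$, and this time is $t'$.
\end{proof}

The following encoding is our only input from LQG. It is also the starting point of~\cite{GP20}.

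\begin{theorem}[\cite{DMS21}]\label{thm:dms}
Draw $\eta$ on an independent quantum wedge of weight $\frac32\gamma^2-2$ and parametrize it by quantum natural time. Let $L_t$ and $R_t$ be the changes up to time $t$ in the left and right quantum boundary lengths of the unbounded component of $\mathbb H\setminus\eta([0,t])$. Then $L$ and $R$ are independent, identically distributed $\alpha$-stable processes with no positive jumps. The left bubbles are in bijection with the jump times $t$ of $L$. The bubble closed at time $t$ has $\eta(s)$ on its boundary for every positive $s\in B_t^L$, and $y\mapsto\eta(g_t(y))$ runs along this boundary at unit quantum speed. The same holds for the right bubbles and $R$.
\end{theorem}

We extend $L$ and $R$ independently to negative times. This does not affect the positive elements of the sets $B_t$. If $B_t^L\cap B_{t'}^R$ contains a positive time, then the two corresponding bubbles are adjacent.

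\subsection{Spines and contacts}

A jump time $t>0$ of $X$ is an \emph{ancestor} of $0$ if $X_t<\inf_{[0,t)}X$. Ancestors of other times are defined by translation. For $X=L$, the ancestors of $q$ are the bubbles of the left spine of $q$. The next lemma is a form of the standard spinal decomposition; compare~\cite{DLG02}.

\begin{lemma}\label{lem:spine}
One can construct from $X$ three independent processes $C,\tau^-,\tau^+$ with the following properties. The processes $\tau^\pm$ are $\frac1\alpha$-stable subordinators, and $C=(C^-,C^+)$ is a driftless subordinator in $\mathbb R_+^2$ with L\'evy measure
\begin{equation}\label{eq:levy}
\frac1{\Gamma(-\alpha)}(c^-+c^+)^{-1-\alpha}\,dc^-dc^+.
\end{equation}
The ancestors $t$ of $0$ correspond to the jump times $h$ of $C$ through $t=\tau^+(C_h^+)$. Moreover, $B_t^X\subset[-\tau^-(C_h^-),t]$, and for each sign $B_t^X$ contains $\pm s$ whenever $s\in\cR(\tau^\pm)$ has $\tau^\pm$-coordinate in $(C^\pm_{h-},C^\pm_h)$.
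\end{lemma}
\begin{proof}
Let $\widehat X$ have the law of $(-X_u)_{u\ge0}$, and let $T_x$ be its first passage time below $-x$. Then $T$ is a $\frac1\alpha$-stable subordinator. By time reversal, $\tau^-(x)=-\sup\{s<0:X_s<-x\}$ is a copy of $T$, independent of $X|_{[0,\infty)}$.

Index the excursions of $X|_{[0,\infty)}$ above its running infimum by local time $h$. Each ends with a jump, from a height $c^+$ above the old infimum to a depth $c^-$ below it. These jumps are the ancestors. Let $C_h$ be the sum of the pairs $(c^-,c^+)$ up to local time $h$. The ladder time and ladder height processes have no drift, so $-C^-_h$ is the infimum at local time $h$.

Sample an excursion from the It\^o measure, mark a time in it according to Lebesgue measure, and reverse the path from the marked time. The resulting measure is a multiple of $\int_0^\infty\mathrm{Law}(\widehat X|_{[0,T_c]})\,dc$. This follows by reversing $X$ at an independent exponential time: the excursion in progress becomes the path of $\widehat X$ up to its last infimum~\cite[Chapters VI--VII]{Ber96}. Now apply the compensation formula to the final jump. With a suitable normalization of local time, $C$ has L\'evy measure~\eqref{eq:levy}. Given $C$, the reversed excursions are independent copies of $\widehat X|_{[0,T_{c^+}]}$.

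Last passage times in an excursion are first passage times of its reversal. The increments of a subordinator on a fixed interval are reversible. So, given $C$, the last passage times of the levels in $[0,c^+]$ form a copy of $T|_{[0,c^+]}$, independently for each excursion. Place the jumps of these copies on the intervals $(C^+_{h-},C^+_h)$, and let $\tau^+$ be their cumulative sum. The intervals cover almost all of $\mathbb R_+$, so $\tau^+$ is a copy of $T$ conditionally on $C$. The claims about $B^X_t$ follow from the construction.
\end{proof}

We call $(C,\tau^\pm)$ the \emph{spine} of $X$. Its \emph{pinch points} are the nonzero points $z=(z^-,z^+)$ of the closed range of $C$, and the two visits to $z$ occur at times $\pm\tau^\pm(z^\pm)$.

\begin{lemma}\label{lem:contact}
Let $\tau,\rho$ be independent $\frac1\alpha$-stable subordinators. The set of pairs $(\tau^{-1}(s),\rho^{-1}(s))$ with $s\in\cR(\tau)\cap\cR(\rho)$ is the closed range of a two-dimensional subordinator $(U,V)$, and both $U$ and $V$ are $(1-a)$-stable.
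\end{lemma}
\begin{proof}
Realize $\tau$ and $\rho$ as the first passage processes of independent $\alpha$-stable processes $\widehat X,\widehat Y$ with no negative jumps. Then $\cR(\tau)\cap\cR(\rho)$ is the set of times at which both are at their running infima. By~\cite{Haw77}, it is the closed range of a stable subordinator $\sigma$ of index $\frac2\alpha-1$, namely its inverse local time. The strong Markov property shows that $(U,V)=(-\widehat X_\sigma,-\widehat Y_\sigma)$ is a subordinator. By scaling, its index is $\alpha(\frac2\alpha-1)=1-a$.
\end{proof}

\section{Derivation of the bridging exponent}\label{sec:renewal}

\subsection{The renewal structure of bridges}\label{sec:setting}

Let $Y$ be a copy of $X$ with spine $(D,\rho^\pm)$. Let $\tau^\pm$ be two further independent $\frac1\alpha$-stable subordinators. We think of $-\cR(\tau^-)\cup\cR(\tau^+)$ as the times spent on the boundary of a left bubble, and of the jumps of $Y$ as the right bubbles. Apply Lemma~\ref{lem:contact} to $(\tau^\pm,\rho^\pm)$ to get $(U^\pm,V^\pm)$, and set $\cV^\pm=\cR(V^\pm)$. Then $D,\cV^-,\cV^+$ are independent.

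A jump time $h$ of $D$ is a \emph{bridge} if $(D^\pm_{h-},D^\pm_h)$ meets $\cV^\pm$ for both signs. Let $Z_h^\pm$ be the distance from $D_h^\pm$ to the next point of $\cV^\pm$, and set $Z_h=Z_h^-+Z_h^+$. We use the filtration which at time $h$ reveals $D|_{[0,h]}$ and the sets $\cV^\pm$ up to these next points. Beyond them, the two sets are independent $(1-a)$-stable ranges. Almost surely, a jump $(c^-,c^+)$ at time $h$ is a bridge if and only if $c^\pm>Z^\pm_{h-}$ for both signs. Its inner and outer lengths are then
\[
z=Z_{h-}\qquad\text{and}\qquad\ell=c^-+c^+-Z_{h-}.
\]

For $\ell>0$, let $\PP_\ell$ be the law of this system when $D$ starts from $\ell(u,1-u)$, with $u$ uniform on $[0,1]$, while $\cV^\pm$ start from $0$. Under $\PP_\ell$, let $h_*$ be the first bridge, set $\ell_0=\ell$, and let $(z_n,\ell_n)$ be the lengths of the $n$-th bridge. Theorem~\ref{thm:exact} refers to this sequence. Note that $h_*>0$, since $Z_0^\pm>0$.

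\begin{lemma}\label{lem:big}
There is $p>0$ such that, from any state with $Z=z>0$, the following has probability at least $p$. The first time at which $D$ has moved by more than $z/4$ is the next bridge, and this bridge has inner length at least $z/4$.
\end{lemma}
\begin{proof}
One of $Z^\pm$ is at least $z/2$. Before the time in question it stays at least $z/4$, and no bridge occurs. By scaling, the probability that both coordinates of $D$ have moved by more than $2z$ at that time is a positive constant. Each of $\cV^\pm$ starts afresh within distance $z$. So by~\eqref{eq:overshoot} it has a point at a distance in $[z,2z]$ with probability bounded below. These three events are independent.
\end{proof}

Iterating Lemma~\ref{lem:big} shows that $h_*<\infty$ a.s.

\begin{lemma}\label{lem:renewal}
The ratio $\ell_1/z_1$ is independent of $z_1$, and
\begin{equation}\label{eq:xi}
\E_\ell\big[(\ell_1/z_1)^s\big]=\frac{\Gamma(2+s)\Gamma(a-s)}{\Gamma(a)}\qquad\text{for }-2<s<a.
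\end{equation}
Given $\ell_1$ and the history before $h_*$, the system after $h_*$, seen from the points $D^\pm_{h_*-}+Z^\pm_{h_*-}$, has law $\PP_{\ell_1}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:levy}, given the history before $h_*$, the excesses $e^\pm=c^\pm-Z^\pm_{h_*-}$ have density proportional to $(z_1+e^-+e^+)^{-2-a}$ on $\mathbb R_+^2$. Hence $\ell_1=e^-+e^+$ is split uniformly, and $\ell_1/z_1$ has density $a(1+a)x(1+x)^{-2-a}$. This gives~\eqref{eq:xi}. The sets $\cV^\pm$ beyond the two stated points are fresh and independent of the jump.
\end{proof}

\subsection{The renewal measure}

Let $O_1,O_2$ be independent with law~\eqref{eq:overshoot} for $\theta=1-a$, and let $u$ be an independent uniform variable on $[0,1]$. Integrating~\eqref{eq:levy} first along the segments $c^-+c^+=r$, we find the Laplace exponent of $D$:
\[
\Psi(x,y)=\int_0^\infty\frac{(e^{-xr}-1+xr)-(e^{-yr}-1+yr)}{\Gamma(-\alpha)(x-y)}\,r^{-1-\alpha}dr=\frac{x^\alpha-y^\alpha}{x-y}.
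\]

\begin{lemma}\label{lem:H}
The function $H$ extends meromorphically to $-a<\operatorname{Re}s<1$, with a single pole at $0$, and
\begin{equation}\label{eq:H2}
H(s)=\frac{\sin(\pi a)}{\sin(\pi s)}\E\Big[\frac{O_1^{1+s}-O_2^{1+s}}{O_1^\alpha-O_2^\alpha}\Big]=\frac{(1+s)\sin(\pi a)}{\sin(\pi s)}\E\Big[\frac{(uO_1+(1-u)O_2)^s}{\Psi(O_1,O_2)}\Big].
\end{equation}
The equation $H=1$ has exactly two roots in $(0,1)$ with multiplicity, one of which is $a$. If $\kappa<6$, the other root $\beta$ exceeds $a$ if and only if~\eqref{eq:criterion} holds.
\end{lemma}
\begin{proof}
The two expressions in~\eqref{eq:H2} agree, by integration over $u$. The first integrand is $O((O_1\vee O_2)^{\operatorname{Re}s-a})$. The variable $O_1\vee O_2$ has finite moments of all orders in $(-2a,1-a)$. So the expectation is analytic in the strip.

To compare with~\eqref{eq:H}, substitute $O_1=pq$ and $O_2=q$, and use
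\[
\int_0^\infty\frac{q^{a+s-1}\,dq}{(1+q)(1+pq)}=\frac\pi{\sin(\pi(a+s))}\cdot\frac{p^{1-a-s}-1}{p-1}.
\]
The first expectation in~\eqref{eq:H2} becomes
\[
\frac{\sin^2(\pi a)}{\pi\sin(\pi(a+s))}\int_0^\infty p^{a-1}\frac{(p^{1+s}-1)(p^{1-a-s}-1)}{(p^\alpha-1)(p-1)}\,dp.
\]
Setting $p=e^{2t}$ gives~\eqref{eq:H}.

On $(0,1)$, the last expectation in~\eqref{eq:H2} is log-convex and bounded away from $0$. The logarithm of its prefactor has second derivative $\pi^2\sin^{-2}(\pi s)-(1+s)^{-2}>0$, and the prefactor diverges at both endpoints. Since $H(a)=1$, the claim about the roots follows. Moreover, $\beta>a$ if and only if $H'(a)<0$.

Write $O_1=me^t$ and $O_2=me^{-t}$. The first integrand in~\eqref{eq:H2} equals $m^{s-a}\sinh((1+s)t)/\sinh(\alpha t)$. From $\E[O_1^x]=\sin(\pi a)/\sin(\pi(a+x))$ we get $\E[\log m]=-\pi\cot(\pi a)$. For $a<\frac12$, the substitution above with $s=a$ shows that $t$ has density $\frac{\tan(\pi a)}\pi\frac{\sinh((1-2a)t)}{\sinh t}$ on $\mathbb R$. Therefore
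\[
H'(a)=-2\pi\cot(\pi a)+\frac{2\tan(\pi a)}\pi\int_0^\infty t\coth(\alpha t)\frac{\sinh((1-2a)t)}{\sinh t}\,dt.
\]
This is negative exactly when~\eqref{eq:criterion} holds.
\end{proof}

\begin{proposition}\label{prop:green}
For $-a<s<0$, we have $\E_1\sum_{n\ge1}\ell_n^s=-H(s)$.
\end{proposition}
\begin{proof}
Let $G$ be the expected sum of $\ell^s$ over all bridges. By the compensation formula,
\begin{equation}\label{eq:G}
G=\E_1\int_0^\infty\!\!\int_0^\infty\frac{\ell^{1+s}\,d\ell\,dh}{\Gamma(-\alpha)(Z_h+\ell)^{1+\alpha}}=\frac{\Gamma(2+s)\Gamma(a-s)}{\Gamma(-\alpha)\Gamma(1+\alpha)}\int_0^\infty\E_1[Z_h^{s-a}]\,dh.
\end{equation}
By~\eqref{eq:overshoot}, $Z_h$ has the law of $O_1D_h^-+O_2D_h^+$. With $W=uO_1+(1-u)O_2$, this gives
\[
\E_1[e^{-\mu Z_h}]=\E\big[\exp\big(-\mu W-h\mu^a\Psi(O_1,O_2)\big)\big].
\]
Integrate over $h$, and then against $\mu^{a-s-1}d\mu/\Gamma(a-s)$. We obtain
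\[
\int_0^\infty\E_1[Z_h^{s-a}]\,dh=\frac{\Gamma(-s)}{\Gamma(a-s)}\E\Big[\frac{W^s}{\Psi(O_1,O_2)}\Big].
\]
We have $\Gamma(-\alpha)\Gamma(1+\alpha)=\pi/\sin(\pi a)$ and $\Gamma(2+s)\Gamma(-s)=-(1+s)\pi/\sin(\pi s)$. Thus~\eqref{eq:G} and~\eqref{eq:H2} give $G=-H(s)<\infty$. On a bounded time interval the outer lengths are bounded, so finiteness of $G$ implies that bridges do not accumulate. Hence the sequence $(\ell_n)$ lists all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The pairs are i.i.d.\ by Lemma~\ref{lem:renewal} and scaling. Let $M(s)=\E_1[\ell_1^s]$. For $s\in(-a,0)$, Proposition~\ref{prop:green} says that $\sum_{n\ge1}M(s)^n=-H(s)$. Hence $M=H/(H-1)$ on $(-a,0)$, and~\eqref{eq:xi} gives~\eqref{eq:K} on this interval.

The right side of~\eqref{eq:K} is analytic near every point of $[0,\beta)$. Indeed, the pole of $H$ at $0$ cancels. If $a<\beta$, then the simple zero of $H-1$ at $a$ is cancelled by $1/\Gamma(a-s)$. At $\beta$ the right side has a pole; when $\beta=a$, this is because the zero of $H-1$ is double. By Landau's theorem, a finite abscissa of convergence of the Laplace transform of a positive measure is a singularity of the transform. Apply this to the law of $\log z_1$. It follows that~\eqref{eq:K} holds for $-a<s<\beta$ and that the moment is infinite for $s\ge\beta$. Multiplying by~\eqref{eq:xi} gives~\eqref{eq:M}.
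\end{proof}

\section{The probability that an interval is not bridged}\label{sec:estimate}

We return to the setting at the start of Section~\ref{sec:setting}, with $D_0=0$. Let $E_{\eps,\delta}$ be the event that $Y$ has a jump time $t$ with the following property. For each sign, $B_t^Y$ contains a time $\pm s^\pm$, where $s^\pm\in\cR(\tau^\pm)\cap(0,\delta)$ has $\tau^\pm$-coordinate larger than $\eps$. Let $E^{\rm loc}_{\eps,\delta}$ be the event that such a $t$ exists with $t<\delta$ and $B_t^Y\subset(-\delta,\delta)$. The latter event depends only on $\tau^\pm$ and $Y|_{(-\delta,\delta)}$.

\begin{proposition}\label{prop:estimate}
Fix $\delta>0$ and $0<s<\beta\wedge(1-a)$. Then $1-\PP[E_{\eps,\delta}]\lesssim\eps^s$, with a constant independent of $\eps$. If also $s<a$, the same holds for $E^{\rm loc}_{\eps,\delta}$.
\end{proposition}

We first bound the distance travelled before the first bridge. Let $N=|D_{h_*-}-D_0|+z_1$ be the sum of the distances from the starting point to the two innermost contacts of this bridge.

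\begin{lemma}\label{lem:tail}
For $0<s<\beta$ and all $\ell,\lambda>0$, we have $\PP_\ell[N>\lambda]\lesssim(\ell/\lambda)^s$. If also $s<a$, the same holds for $N+\ell_1=|D_{h_*}-D_0|$.
\end{lemma}
\begin{proof}
By scaling, take $\ell=1$. Bridges occur at a rate proportional to $Z_h^{-a}$. So Theorem~\ref{thm:exact} gives
\begin{equation}\label{eq:occ}
\E_1\int_0^{h_*}Z_h^{s-a}\,dh\lesssim\E_1[z_1^s]<\infty.
\end{equation}
Let $T=\inf\{h:Z_h>\lambda\}$. Applying Lemma~\ref{lem:big} at time $T$, we get
\[
\PP_1[T<h_*]\le p^{-1}\PP_1[z_1\ge\lambda/4]\lesssim\lambda^{-s}.
\]
Among jumps with $c^-+c^+=r$, those which are not bridges correspond to a set of values of $c^-$ of length at most $r\wedge Z_h$. Such jumps therefore move $D$ at mean speed at most a constant times $\int_0^\infty r(r\wedge Z_h)r^{-2-a}dr$, which is a multiple of $Z_h^{1-a}$. Before time $T$ we have $Z_h^{1-a}\le\lambda^{1-s}Z_h^{s-a}$. By~\eqref{eq:occ},
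\[
\E_1\big[|D_{h_*-}-D_0|;\,T\ge h_*\big]\lesssim\lambda^{1-s}.
\]
Since $z_1\le\lambda$ on $\{T\ge h_*\}$, Markov's inequality gives $\PP_1[N>2\lambda]\lesssim\lambda^{-s}$. The last claim follows from~\eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
\textbf{Step 1: Discarding the nearby contacts.} Let $v^\pm$ be the value of $V^\pm$ when $U^\pm$ first exceeds $\eps$, and set $m=v^-+v^+$. This passage time has mean proportional to $\eps^{1-a}$. So~\eqref{eq:stop} gives $\PP[m>x]\lesssim(\eps/x)^{1-a}$, and hence $\E[m^s]\lesssim\eps^s$.

Let $w^\pm=m(2+u^\pm)$, where $u^\pm$ are independent and uniform on $[0,1]$. Delete from $\cV^\pm$ all points below $w^\pm$. Every remaining contact has $\tau^\pm$-coordinate larger than $\eps$. Let $x^\pm$ be the first remaining point of $\cV^\pm$. By~\eqref{eq:overshoot}, given $v^-$ and $v^+$, the variables $x^\pm$ are independent with densities
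\[
\frac{\sin(\pi a)}{\pi m}\int_{2m}^{3m}\Big(\frac{w-v^\pm}{x-w}\Big)^{1-a}\frac{1_{w<x}\,dw}{x-v^\pm}\lesssim f(x),\qquad f(x):=m^{1-a}x^{a-2}1_{x>2m}.
\]

\textbf{Step 2: Comparison with $\PP_m$.} Under $\PP_m$, the pair $(Z_0^-,Z_0^+)$ has the law of $m(uO_1,(1-u)O_2)$. Restricting to $u\in[\frac13,\frac23]$, we see that its density is at least a constant times $f(x^-)f(x^+)$. Given the initial distances, the modified system of Step~1 and the system under $\PP_m$ evolve in the same way. From now on, $h_*$ and $N$ refer to the modified system. By Lemma~\ref{lem:tail},
\begin{equation}\label{eq:N}
\PP[N>\lambda]\lesssim\E[m^s]\lambda^{-s}\lesssim(\eps/\lambda)^s.
\end{equation}
If $s<a$, the same bound holds for $|D_{h_*}|$.

\textbf{Step 3: From lengths to times.} Let $y^\pm\le N$ be the first remaining point of $\cV^\pm$ in $(D^\pm_{h_*-},D^\pm_{h_*})$. It is the $\rho^\pm$-coordinate of a time $s^\pm\in\cR(\tau^\pm)\cap\cR(\rho^\pm)$ with $s^\pm\le\rho^\pm(y^\pm)$. By Lemma~\ref{lem:spine}, both $-s^-$ and $s^+$ lie in $B_t^Y$ for $t=\rho^+(D^+_{h_*})$. So $E_{\eps,\delta}$ holds if $\rho^\pm(y^\pm)<\delta$ for both signs.

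Enlarge the usual filtration of $\rho^+$ by revealing $\tau^\pm,\rho^-,D,u^\pm$ at time $0$. Since $v^+<y^+$, the event $\{y^+<y\}$ is determined by these data and $\rho^+|_{[0,y]}$. Thus $y^+$ is a stopping time. By~\eqref{eq:stop}, \eqref{eq:N} and $s<1$,
\[
\PP[\rho^+(y^+)\ge\delta]\lesssim\PP[N>1]+\delta^{-1/\alpha}\E[N\wedge1]\lesssim\eps^s.
\]
The other sign is symmetric, which proves the first claim.

For the second, repeat the argument with the stopping times $D^\pm_{h_*}$ in place of $y^\pm$, and use $B_t^Y\subset[-\rho^-(D^-_{h_*}),\rho^+(D^+_{h_*})]$.
\end{proof}

\section{Covering the spine: proof of Theorems~\ref{thm:main} and~\ref{thm:six}}\label{sec:proof}

Let $(C,\tau^\pm)$ now be the spine of $L$, which is independent of $R$. Fix a sign $\pm$. We say that a pinch point $z$ is \emph{$\delta$-bridged on strand $\pm$} if there are a jump time $t$ of $R$ and times $s_1<s_2$ in $\cR(\tau^\pm)$ such that
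\[
\pm s_1,\pm s_2\in B_t^R,\qquad s_2-s_1<2\delta,\qquad(\tau^\pm)^{-1}(s_1)<z^\pm<(\tau^\pm)^{-1}(s_2).
\]

\begin{proposition}\label{prop:cover}
\begin{enumerate}
\item If $\beta\wedge(1-a)>a$, then a.s.\ every pinch point is $\delta$-bridged on strand $+$ for every $\delta>0$.
\item If $\beta\wedge(1-a)>a/2$, then a.s., for every $\delta>0$, every pinch point is $\delta$-bridged on at least one strand.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\delta>0$ and an integer $n$. Set $h_0=0$ and $h_{j+1}=\inf\{h>h_j:|C_h-C_{h_j}|>\eps\}$. The increments $h_{j+1}-h_j$ are i.i.d.\ and scale as $\eps^a$. So the expected number of $j$ with $h_j\le n$ is $O(\eps^{-a})$. Every point in the closure of $C([0,n])$ is within $\eps$ of one of the corresponding points $C_{h_j}$.

Condition on $C$, fix $j$, and write $x=C^+_{h_j}$ and $T=\tau^+(x)$. The increments of $\tau^+$ forwards and backwards from $x$ are independent $\frac1\alpha$-stable subordinators. We extend the backward one independently beyond length $x$. The process $Y=R_{T+\cdot}-R_T$ is a copy of $X$ independent of both. Hence Proposition~\ref{prop:estimate} applies to this triple. If $T>\delta$ and $E_{\eps,\delta}$ holds, the extension plays no role, and every pinch point within $\eps$ of $C_{h_j}$ is $\delta$-bridged on strand $+$.

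For the first claim, choose $s$ with $a<s<\beta\wedge(1-a)$. The expected number of $j$ with $h_j\le n$ and $T>\delta$ for which $E_{\eps,\delta}$ fails is $O(\eps^{s-a})$. So a.s.\ there are arbitrarily small dyadic $\eps$ with no such $j$. It follows that every pinch point $z$ in the closure of $C([0,n])$ with $z^+>(\tau^+)^{-1}(\delta)$ is $\delta$-bridged on strand $+$. Let $n\to\infty$ and $\delta\to0$ along sequences. The property only weakens as $\delta$ increases, so the claim follows.

For the second claim, choose $s$ with $a/2<s<a\wedge\beta\wedge(1-a)$, and use $E^{\rm loc}_{\eps,\delta}$ on both strands. The event that $\tau^+(C^+_{h_j})>\delta$ and $E^{\rm loc}_{\eps,\delta}$ fails on strand $+$ depends only on $C$, $\tau^+$ and $R|_{[0,\infty)}$. The corresponding event on strand $-$ depends only on $C$, $\tau^-$ and $R|_{(-\infty,0]}$. These events are independent given $C$. The expected number of $j$ for which both occur is thus $O(\eps^{2s-a})$, and we conclude as before.
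\end{proof}

\begin{lemma}\label{lem:chain}
If $\beta\wedge(1-a)>a$, then a.s.\ any two left bubbles which are ancestors of $0$ are joined by a finite path in the bubble graph, all of whose contacts occur at positive times.
\end{lemma}
\begin{proof}
Let $h<h'$ be the corresponding jump times of $C$. Let $K$ be the intersection of the closed range of $C^+$ with $[C^+_h,C^+_{h'-}]$. By Proposition~\ref{prop:cover}, each point of $K$ lies in an open interval whose endpoints are the $\tau^+$-coordinates of two times in $\cR(\tau^+)\cap B_t^R$, for a single right bubble $t$. Since $(\tau^+)^{-1}$ is continuous, we may take $\delta$ so small that all these endpoints lie in $(C^+_{h-},C^+_{h'})$.

Choose a finite subcover of the compact set $K$. Replace the intervals that come from the same right bubble by their convex hull. By Lemma~\ref{lem:noncross}, any two of the resulting intervals are nested or disjoint. Let $(x_1,y_1),\dots,(x_k,y_k)$ be the maximal ones, in increasing order. They cover $K$, and each of them meets $K$. In particular, $x_1\in(C^+_{h-},C^+_h)$ and $y_k\in(C^+_{h'-},C^+_{h'})$.

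For $i<k$, the interval $[y_i,x_{i+1}]$ lies between two points of $K$ and does not meet $K$. It is therefore contained in a single open jump interval of $C^+$. By Lemma~\ref{lem:spine}, the corresponding left bubble is adjacent to both the $i$-th and the $(i+1)$-th right bubble. In the same way, the first and last right bubbles are adjacent to the two given left bubbles. All contact times used are positive elements of $\cR(\tau^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\kappa<6$ and~\eqref{eq:criterion}. Then $1-a>a$, and $\beta>a$ by Lemma~\ref{lem:H}. By stationarity of increments, Lemma~\ref{lem:chain} holds for the ancestors of all rational times $q\ge0$ simultaneously. A left bubble closed at time $t$ is an ancestor of every rational $q<t$ close enough to $t$. Since $\inf_{[0,u]}L\to-\infty$ as $u\to\infty$, the times $q$ and $0$ have a common ancestor. Hence all left bubbles lie in one component of the bubble graph. By symmetry, so do all right bubbles. The paths in Lemma~\ref{lem:chain} contain bubbles of both kinds, so the graph is connected.

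It remains to verify~\eqref{eq:criterion} for $b:=\frac{6-\kappa}2\in[0.191,1)$. Note that $\alpha=\frac{3-b}2$. All sums below run over odd integers $k\ge1$. Write $\coth(\alpha t)=1+2/(e^{2\alpha t}-1)$. For the first term, expand $1/\sinh t=2\sum_ke^{-kt}$. For the second, use $\sinh(bt)\le b\sinh t$. This shows that the left side of~\eqref{eq:criterion} is at most $bA(b)$, where
\[
A(b)=4\sum_k\frac k{(k^2-b^2)^2}+\frac{\pi^2}{12\alpha^2}.
\]
The right side equals $bB(b)$, where $B(b)=\pi^2\tan^2(\pi b/2)/b$.

The function $(1-b^2)^2A(b)$ is decreasing on $[0.191,1)$. Indeed, $(1-b^2)/(k^2-b^2)$ is nonincreasing, and $(1-b^2)/(3-b)$ decreases for $b>3-2\sqrt2$. By the partial fraction expansion of the tangent,
\[
(1-b^2)^2B(b)=bP(b)^2,\qquad P(b)=4\sum_k\frac{1-b^2}{k^2-b^2}.
\]
We have $P\ge4$ and $|P'|\le8b\sum_{k\ge3}(k^2-1)^{-1}=2b$. So the logarithmic derivative of $bP(b)^2$ is at least $b^{-1}-b>0$. It therefore suffices to show that $A<B$ at $b=0.191$.

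At this value, the terms $k=1,3,5$ of the sum in $A$ are less than $1.07716$, $0.03734$ and $0.00803$. The remaining terms add up to at most $(1-b^2/49)^{-2}\sum_{k\ge7}k^{-3}<0.00678$. Also $\pi^2/(12\alpha^2)<0.417$. Hence $A(0.191)<4.935$. On the other hand, $\pi b/2>0.3$ and $\tan(0.3)>0.30933$, so $B(0.191)>4.944$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Here $a=\frac12$. By~\eqref{eq:H} with $t=2x$, we have $H(\frac14)=\frac8\pi I$, where
\[
I=\int_0^\infty\frac{\cosh3x-\cosh2x}{\sinh2x\,\sinh3x}\,dx=\int_0^\infty\Big(\frac1{2c}-\frac1{6(c+1)}+\frac1{3(2c-1)}-\frac1{2c+1}\Big)dx
\]
and $c=\cosh x$. Using $\int_0^\infty(\cosh x+\cos\theta)^{-1}dx=\theta/\sin\theta$, we get
\[
I=\frac\pi4-\frac16-\frac\pi{9\sqrt3}>0.417>\frac\pi8.
\]
Thus $H(\frac14)>1=H(\frac12)$. By convexity, $H>1$ on $(0,\frac14]$, so $\beta>\frac14=\frac a2$. Apply the second part of Proposition~\ref{prop:cover} to $(L,R)$ shifted by $q$. Both visits to a pinch point off the real line occur at positive times of $\eta$, and so do the contacts once $\delta$ is small. Theorem~\ref{thm:dms} then gives the claim.
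\end{proof}

\end{document}
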